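# Renormalization Group Equations of Optimal Accuracy for Arbitrary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly nonlinear analytic evolution equation with a normal linear part always has a renormalization group (RG) equation. The spectrum may be discrete or continuous, oscillatory or damped, and the forcing need not be periodic. Keeping only the interactions whose mismatch is below a cutoff $\Lambda$ leaves a remainder $\exp[-(1-o(1))\Lambda\tau/\epsilon]$, where $\tau$ is a lifetime of the first order flow in complex time. The constant 1 is optimal. With a cutoff proportional to the degree of the interaction, the RG equation is exact. For the Swift-Hohenberg equation in any dimension this gives a closed amplitude equation with error $e^{-c/\epsilon}$ up to times of order $\epsilon^{-2}$.

PACS numbers: 02.30.Mv, 05.10.Cc, 47.20.Ky

---

The renormalization group (RG) converts the secular terms of a perturbation series into equations of motion for slowly varying amplitudes. Chen, Goldenfeld and Oono [1] argued, by examples and by a formal calculation for partial differential equations, that this one device underlies the multiple scale, boundary layer, WKB and reductive perturbation methods. They expected the resulting amplitude equations to hold up to times of order $1/\epsilon$.

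Parts of this picture have since become theorems. Errors of finite order are controlled for ordinary differential equations [2], including almost periodic ones whose Fourier exponents do not accumulate [3]. Exponentially small remainders are known for periodic perturbations [4], where continuous averaging gives sharp exponents [5]. They are also known, with smaller powers of $1/\epsilon$ in the exponent, for Diophantine frequencies [6] and certain partial differential equations [7]. The Ginzburg-Landau equation has been justified to finite order by separate methods [8]. Recent work treats the formal structure of the RG series [9], the Airy equation beyond all orders [10], and near resonances in finite systems under a gap assumption [11].

The exponential estimates just quoted rest on a gap, or on an arithmetic condition, that separates resonant terms from the rest. An extended system generally has neither. Does an RG equation exist without such a separation, and how accurate can it be?

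In this Letter we show that it exists for every normal linear part, and we find the best exponent in its remainder. One theorem covers oscillators, boundary layers and pattern formation. We borrow successive substitutions from Neishtadt [4], the role of complex time from Treschev [5], and the inversion of commutators with normal operators by Fourier integrals from Bhatia, Davis and McIntosh [12]. Smooth spectral filters are also used in quantum many-body theory [13]. The new step is an estimate for a block of many substitutions, which keeps the exact exponent without any information about the spectrum.

The idea is easily seen for the oscillator $\ddot y+y=\epsilon(\dot y-\dot y^3/3)$. In the variables $z_\pm=\dot y\pm iy$ it has the form

$$\dot u=Lu+\epsilon Q(t,u),\tag{1}$$

with $L=\mathrm{diag}(i,-i)$. In any such equation, take a term of $Q$ that varies as $e^{i\nu t}$ and converts modes with eigenvalues $\lambda_1,\dots,\lambda_p$ into one with eigenvalue $\lambda_0$. It enters the naive expansion with the factor $(e^{\Omega t}-1)/\Omega$, where

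$$\Omega=i\nu+\lambda_1+\dots+\lambda_p-\lambda_0\tag{2}$$

is its *mismatch*. For the oscillator $\Omega\in2i\mathbb Z$, and the secular terms, those with $\Omega=0$, form the first order RG field $b_\pm=\frac12z_\pm(1-z_+z_-/4)$. For a continuous spectrum, $\Omega$ comes arbitrarily close to zero in the complex plane. We shall therefore treat every term with $|\Omega|\le\Lambda$ as secular.

To make this precise, let $X$ be a complex Banach space. We call $L=iH-\Gamma$ *normal* if $e^{isH}$ and $e^{is\Gamma}$, $s\in\mathbb R$, are commuting, strongly continuous groups of linear isometries. This includes:

- diagonalizable matrices, in a suitable norm;
- normal operators on Hilbert space;
- all Fourier multipliers on the algebra $\mathcal M$ of Fourier transforms of finite measures on $\mathbb R^d$, with the total variation norm.

The algebra $\mathcal M$ contains periodic, quasiperiodic and localized patterns. For continuous $f$, we say that a continuous $u$ solves $\dot u=Lu+f$ if $\tilde u=e^{-itH}u$ satisfies

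$$\tilde u(t)-\tilde u(t_0)=-\Gamma\int_{t_0}^t\tilde u\,dt'+\int_{t_0}^te^{-it'H}f\,dt'.$$

This is equivalent to Duhamel's formula when $-\Gamma$ generates a semigroup, but it also admits growing modes, as in WKB problems.

Put $U_g=e^{ig_1H}e^{ig_2\Gamma}$ for $g\in\mathbb R^2$. A *field* on an open $U_g$-invariant set $W$ is a bounded continuous map $F:\mathbb R\times W\to X$ that is holomorphic in its second argument. We write $\|F\|$ for its supremum norm and $DF$ for its derivative in $u$. For $\phi\in L^1(\mathbb R^2)$ define

$$T_gF(t,u)=U_g^{-1}F(t+g_1,U_gu),\qquad \phi*F=\int\phi(g)\,T_gF\,dg.\tag{3}$$

Thus $\|\phi*F\|\le\|\phi\|_1\|F\|$. On a term with mismatch $\Omega=i\xi_1-\xi_2$, the operator $T_g$ is multiplication by $e^{ig\cdot\xi}$. Accordingly, we call $F$ *$\Lambda$-resonant* if, for each $(t,u)$, the Fourier transform of $g\mapsto T_gF(t,u)$ is supported in the disc $|\xi|\le\Lambda$.

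Multiplication by $\Omega$ corresponds to $\mathcal Dh=\partial_th+Dh\,Lu-Lh$. Since $L$ may be unbounded, we take $\mathcal Dh=G$ to mean the following: whenever $v$ solves $\dot v=Lv+f$ in $W$, the function $y=h(t,v)$ solves $\dot y=Ly+G(t,v)+Dh(t,v)f$.

We split the perturbation as $Q=b+\mathcal Dw$, with fields $b$ and $w$. One may always take $b=Q$ and $w=0$. For the oscillator we take $b$ as above.

An increasing family of open invariant sets $W_s$, $0\le s\le\tau$, is *adapted* to $b$, with margin $\kappa>0$, if two conditions hold whenever $0\le s<s+\sigma\le\tau$:

(a) The open ball of radius $\kappa\sigma$ about any point of $W_s$ lies in $W_{s+\sigma}$.

(b) For every probability density $\mu$ on $\mathbb R^2$ and every fixed $t$, the flow of $(\mu*b)(t,\cdot)$ exists on $W_s$ for complex times $|z|\le\sigma$ and maps $W_s$ into $W_{s+\sigma}$.

For example, suppose that $\|b(t,u)\|\le m(\|u\|)$ for $\|u\|<r$, with $m$ smooth and increasing, and let $0<\rho<r$ with $m(\rho)>0$. Let $W_s$ be the ball of radius $\varrho(s)$, where $\varrho'=m(\varrho)$ and $\varrho(0)=\rho$. Comparison with this scalar equation shows that the family is adapted, with

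$$\kappa=m(\rho),\qquad \tau=\int_\rho^r\frac{d\varrho}{m(\varrho)}.\tag{4}$$

Fix a radial Schwartz probability density $\mu$ whose Fourier transform is supported in the unit disc. For any kernel write $\phi_a(g)=a^2\phi(ag)$.

**Theorem 1.** *Let $L$ be normal and let $(W_s)$ be adapted to $b$. Suppose that $\|Q\|,\|b\|,\Lambda\|w\|\le M$ on $W_\tau$, and let $0<\theta<1$. There are positive constants $C,\alpha_0,\eta$, depending only on $\theta$ and $M/\kappa$, with the following property. If $\alpha=\epsilon/(\Lambda\tau)\le\alpha_0$, there are fields $\psi,\beta,R$ on $W_0$, with $\beta$ $\Lambda$-resonant, such that $u=A+\psi(t,A)$ solves (1) whenever $A$ solves*

$$\dot A=LA+\epsilon\beta(t,A)+\epsilon R(t,A)\tag{5}$$

*in $W_0$. They satisfy*

$$\|\psi\|\le C\kappa\epsilon/\Lambda,\qquad\|D\psi\|\le C\alpha\le\tfrac12,\qquad\|\beta-\mu_{\eta\Lambda}*b\|\le C\kappa\alpha,$$

$$\|R\|\le C\kappa\alpha\,\exp\!\big[-(1-\theta)\Lambda\tau/\epsilon\big].\tag{6}$$

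*If $Q,b,w$ do not depend on $t$, neither do $\psi,\beta,R$.*

Equation (5) without $R$ is the RG equation, and $\mu_{\eta\Lambda}*b$ is its first order part. Note that the constants do not depend on $L$ or on $X$.

*Proof.* We begin by inverting $\mathcal D$. For a radial Schwartz function $\phi$ with integral one, put

$$\phi^\sharp(g)=-\frac1{2\pi(g_1+ig_2)}\int_{|g'|>|g|}\phi(g')\,dg'.$$

This kernel is integrable and has finite moments. Since $1/[2\pi(g_1+ig_2)]$ is the fundamental solution of $\bar\partial=\partial_1+i\partial_2$, we have $\bar\partial\phi^\sharp=\phi-\delta$. With $\hat\phi(\xi)=\int\phi\,e^{ig\cdot\xi}dg$, it follows that $|\widehat{\phi^\sharp}|=|1-\hat\phi|/|\xi|$. We claim that

$$\mathcal D(\phi^\sharp*F)=F-\phi*F.\tag{7}$$

Replacing $F(t,u)$ by $e^{-itH}F(t,e^{itH}u)$, we may assume that $H=0$. Let $h=\varphi*F$ with $\varphi$ a Schwartz function. Then $T_gh(t,u)$ is smooth in $g$, with derivatives $-(\partial_j\varphi)*F$ at $g=0$. In particular $\partial_th=-(\partial_1\varphi)*F$.

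For $u$ in the domain of $\Gamma$, differentiate the identity $e^{is\Gamma}T_{(0,s)}h(t,u)=h(t,e^{is\Gamma}u)$ at $s=0$. This shows that $h(t,u)$ lies in the domain of $\Gamma$, and that

$$\partial_th-Dh\,\Gamma u+\Gamma h=-(\bar\partial\varphi)*F.$$

The chain rule now gives the defining property of $\mathcal Dh=-(\bar\partial\varphi)*F$ along classical solutions $v$. A general solution is a locally uniform limit of classical ones, obtained by averaging $e^{is\Gamma}v$ against smooth approximate identities in $s$. Since $\Gamma$ is closed, the property passes to the limit.

For the same reason, and by Cauchy's formula for $Dh$, the relation $\mathcal Dh=G$ survives bounded pointwise limits of $h$ and $G$. Letting $\varphi$ run through mollifications of $\phi^\sharp$ proves (7).

By the definition of $\mathcal D$, the substitution $u=v+\epsilon h(t,v)$ takes solutions of $\dot v=Lv+\epsilon F^+$ to solutions of $\dot u=Lu+\epsilon F$ when

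$$F^+=(1+\epsilon Dh)^{-1}\big[F(t,v+\epsilon h)-\mathcal Dh\big].\tag{8}$$

Rescaling time, $Q$ and the norm, we may take $\Lambda=\tau=\kappa=1$, so that $\alpha=\epsilon$. Write $\|\cdot\|_s$ for the norm on $W_s$, and $[F,G]=DG\,F-DF\,G$. Condition (a) and Cauchy's estimate give

$$\|DF\|_{s-\sigma}\le\|F\|_s/\sigma,\qquad\|[F,G]\|_{s-\sigma}\le2\|F\|_s\|G\|_s/\sigma.\tag{9}$$

Choose a radial $\chi$ with $\hat\chi$ smooth, $0\le\hat\chi\le1$, equal to one for $|\xi|\le e^{-\theta/2}$ and zero for $|\xi|\ge1$. Put $K=\chi^\sharp$, and use the same letter for the operator $F\mapsto K*F$. The spectral radius formula in $L^1(\mathbb R^2)$ gives

$$\|K^{*n}\|_1^{1/n}\to\sup|\hat K|\le e^{\theta/2}.$$

Since $(n!/n^n)^{1/n}\to1/e$, we can fix $n$, depending only on $\theta$, so that

$$2\,n!\,n^{-n}\|K^{*n}\|_1\le q/4,\qquad q=e^{-(1-\theta)(n+1)}.\tag{10}$$

For $0<\eta\le1$ put $\beta_0=\mu_\eta*b$ and $\mathcal AG=-\epsilon[\beta_0,G]$. Then $\beta_0$ is 1-resonant, $\|\beta_0\|\le M$, and $\|\mathcal AG\|_{s-\epsilon}\le2M\|G\|_s$.

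The central estimate is the following. For a suitable $\eta$, all small $\epsilon$, and $n\epsilon\le s\le1-\theta$,

$$\|(\mathcal AK)^nG\|_{s-n\epsilon}\le\tfrac12q\,\|G\|_s.\tag{11}$$

To prove it, fix $t$ and let $\Phi^z$ be the flow of $\beta_0(t,\cdot)$. The field $(-\mathcal A/\epsilon)^nG$ is the $n$th derivative at $z=0$ of $(D\Phi^z)^{-1}G\circ\Phi^z$. For $u\in W_{s-n\epsilon}$ and $|z|\le n\epsilon$, condition (b) keeps $\Phi^z(u)$ in $W_s$, where $\|D\beta_0\|\le M/\theta$. Hence $\|(D\Phi^z)^{-1}\|\le e^{n\epsilon M/\theta}\le2$ for small $\epsilon$. Cauchy's estimate in $z$ yields

$$\|\mathcal A^nG\|_{s-n\epsilon}\le2\,n!\,n^{-n}\|G\|_s.$$

By (10), the operator $\mathcal A^nK^n$ therefore has norm at most $q/4$ between these domains.

It remains to reorder the factors. We have

$$(K\mathcal A-\mathcal AK)G=-\epsilon\int K(g)\,[T_g\beta_0-\beta_0,\,T_gG]\,dg,$$

and $\|T_g\beta_0-\beta_0\|\le\eta|g|\,\|\nabla\mu\|_1M$. Since $K$ has a finite first moment, (9) bounds this commutator by a constant times $\eta$, with a loss $\epsilon$ in $s$.

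The difference $(\mathcal AK)^n-\mathcal A^nK^n$ is a sum of $n(n-1)/2$ products. Each contains one commutator, $n-1$ factors $\mathcal A$ and $n-1$ factors $K$. With a total loss $n\epsilon$, its norm is thus at most $C'\eta$, where $C'$ depends only on $\theta$ and $M$. Fixing $\eta$ with $C'\eta\le q/4$ proves (11). From now on $C$ and $O(\cdot)$ denote bounds that depend only on $\theta$ and $M$.

The first substitution uses $h=w+\mu_\eta^\sharp*b$. By (7), $\mathcal Dh=Q-\beta_0$. Equations (8) and (9) then give a new perturbation $\beta_0+R$ on $W_{1-\theta}$, with $\|R\|_{1-\theta}\le C\epsilon$.

Suppose now that the perturbation on $W_s$ is $F=\beta+R$, where $(n+1)\epsilon\le s\le1-\theta$ and $\beta$ is 1-resonant. Suppose also that $\gamma=\|R\|_s$ and $\zeta=\|F-\beta_0\|_s$ are small. Define

$$R_j=(\mathcal AK)^jR,\qquad h=\sum_{j=0}^{n-1}KR_j.$$

On $W_{s-n\epsilon}$ the fields $R_j$, $h$ and $\mathcal Dh$ are $O(\gamma)$. By (7),

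$$R-\mathcal Dh+\mathcal Ah=\sum_{j=0}^{n-1}\chi*R_j+R_n.\tag{12}$$

On the smaller set $W_{s-(n+1)\epsilon}$, estimate (9) gives $\epsilon Dh=O(\gamma)$ and $\epsilon DF\,h=O(\gamma)$. Cauchy's estimate on balls of radius $\epsilon$ gives

$$F(t,v+\epsilon h)=F+\epsilon DF\,h+O(\gamma^2).$$

Hence (8) becomes

$$F^+=F-\mathcal Dh-\epsilon[F,h]+O(\gamma^2)=F-\mathcal Dh+\mathcal Ah+O(\gamma^2+\zeta\gamma).$$

By (12) and (11), we can write $F^+=\beta^++R^+$, where $\beta^+=\beta+\sum_{j<n}\chi*R_j$ is 1-resonant and

$$\|\beta^+-\beta\|\le C\gamma,\qquad\|R^+\|\le\big[\tfrac12q+C(\gamma+\zeta)\big]\gamma.$$

As long as $\gamma$ has decreased by the factor $q$ at each step, summing a geometric series shows that $\gamma+\zeta\le C\epsilon$. For small $\epsilon$ the next step then also gains the factor $q$, and the induction closes.

We can make $J=\lfloor(1-\theta)/((n+1)\epsilon)\rfloor$ steps before reaching $W_0$. The final remainder is at most

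$$C\epsilon\,q^J\le C\epsilon\,q^{-1}e^{-(1-\theta)^2/\epsilon}.$$

The changes in $\beta$, the displacements $\epsilon h$ and their derivatives have sums $O(\epsilon)$. Composing the substitutions therefore gives the other bounds. Every operation preserves independence of $t$. Replacing $\theta$ by $\theta/2$ completes the proof. ∎

The construction also inherits the linear isometric symmetries of the data that commute with $U_g$. For the oscillator, oddness is thus preserved, and for $\Lambda<2$ the field $\beta$ contains only terms with $\Omega=0$. Taking $m(\varrho)=\frac12\varrho(1+\varrho^2/4)$ and $r$ large in (4), we find

$$\|R\|\le C(1+4/\rho^2)^{-(2-\theta)/\epsilon}\qquad\text{for }|z_\pm|<\rho.$$

This is an estimate of the classical type [4,5].

Theorem 1 also controls solutions. Assume that $\|e^{-t\Gamma}\|\le1$ for $t\ge0$. Let $A$ solve the RG equation and stay at distance at least $d_0$ from the complement of $W_0$. Within $d_0/2$ of $A$, the field $\beta$ has Lipschitz constant $\ell=2\|\beta\|/d_0$. Compare $A$, by Gronwall's inequality, with the solution of (5) that has the same initial value. The resulting exact solution $u$ of (1) obeys

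$$\|u-A-\psi(t,A)\|\le2\|R\|\,\epsilon t\,e^{\ell\epsilon t}\tag{13}$$

as long as the right side is less than $d_0$. For fixed $\Lambda$, this is exponentially small up to times of order $\epsilon^{-2}$. By the contraction principle, every $u(0)$ farther than $\|\psi\|$ from the complement of $W_0$ has the form $A(0)+\psi(0,A(0))$.

We turn next to boundary layers, still assuming that $\|e^{-t\Gamma}\|\le1$. Let $F$ be $\Lambda$-resonant on a ball about the origin. By the Paley-Wiener theorem, $z\mapsto T_{(0,z)}F(t,u)$ extends to an entire function bounded by $e^{\Lambda|\mathrm{Im}\,z|}\|F\|$. The identity $F(t,e^{iz\Gamma}u)=e^{iz\Gamma}T_{(0,z)}F(t,u)$ continues from the real axis to the upper half plane. With $F^s=T_{(0,is)}F$ and $s\ge0$, we obtain

$$F(t,e^{-s\Gamma}u)=e^{-s\Gamma}F^s(t,u),\qquad\|F^s\|\le e^{\Lambda s}\|F\|.\tag{14}$$

Suppose that $u=(x,y)$, with the maximum norm, that $\Gamma$ vanishes on $x$, and that $\|e^{-t\Gamma}y\|\le e^{-t}\|y\|$. The boundary layer equation of [1], written in the inner variable, is of this kind. Take $\Lambda<1$ and let the $W_s$ be balls. Letting $s\to\infty$ in (14) at $y=0$ shows that $\beta_y(t,x,0)=0$. Moreover,

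$$e^{-iz}\big[\beta_x(t,x,e^{iz\Gamma}y)-\beta_x(t,x,0)\big]$$

extends to an entire function of $z$. It is bounded in the upper half plane by Schwarz's lemma, and is $O(e^{-(1-\Lambda)|\mathrm{Im}\,z|})$ in the lower one. By Liouville's theorem it vanishes, so $\beta_x$ does not depend on $y$. The RG equation thus splits exactly into a closed outer equation for $x$ and a layer equation for $y$, and (13) holds uniformly through the layer.

Consider now the class proposed in [1] for reductive perturbation theory,

$$[\mathcal L_1(\partial_t)+\mathcal L_2(\nabla)]u=\epsilon Q[u].$$

We take $\mathcal L_1$ monic of degree $l$, and $Q$ a polynomial in $u$. Factor the operator as $\prod_{j=1}^l(\partial_t-\lambda_j)$, where the $\lambda_j$ are Fourier multipliers with measurable symbols. Put $\epsilon'=\epsilon^{1/l}$, $v_1=u$ and $\epsilon'v_{j+1}=(\partial_t-\lambda_j)v_j$. Then

$$\dot v_j=\lambda_jv_j+\epsilon'v_{j+1}\quad(j<l),\qquad\dot v_l=\lambda_lv_l+\epsilon'Q[v_1].$$

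This is (1) on $\mathcal M^l$, with $\epsilon'$ in place of $\epsilon$. Theorem 1 therefore applies to solutions with $v_j=O(1)$, however the roots $\lambda_j(k)$ cross or coincide. This is the scaling in which an $l$-fold root gives an amplitude equation of order $l$ in time.

Envelopes that are merely bounded can be included when $l=1$ and the derivatives of $\lambda(k)$ of order two and higher are bounded. Take a smooth partition of unity $\sum_j\pi(k/\sqrt\epsilon-j)=1$, subordinate to the cubes $\sqrt\epsilon\,(j+[-1,1]^d)$, $j\in\mathbb Z^d$. Write $u=\sum u_j$, where $u_j$ has spectrum in the $j$th cube and is driven by the $j$th piece of $Q[u]$. Use the norm $\sum\|u_j\|_\infty$.

Let $L$ act on $u_j$ by the linear Taylor polynomial of $\lambda$ at the center of its cube. Then $U_g$ acts on $u_j$ by a translation and a phase, so $L$ is normal. The rest of $\lambda$ has operator norm $O(\epsilon)$ and joins the perturbation. The polynomial $Q$ is bounded on balls uniformly in $\epsilon$, because a product of pieces meets a bounded number of cubes. Since the constants of Theorem 1 do not depend on $X$, it applies to waves $a(\sqrt\epsilon x)e^{ik_0\cdot x}$ whenever $a$ and its first $d+1$ derivatives are bounded.

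To obtain a closed equation for the weakly damped modes when there is no gap, we let the cutoff grow with the degree. In finite dimensions, divisors proportional to the degree are known to give convergent normal forms [14]. For a series $F=\sum_{p\ge0}F_p(t;u,\dots,u)$ of continuous symmetric multilinear terms, put $|F|_\rho=\sum\|F_p\|\rho^p$. Here $\|F_p\|$ is the multilinear norm, maximized over $t$.

**Theorem 2.** *Let $L$ be normal, $|Q|_r<\infty$ and $0<\rho<r$. There are $C,\alpha_1>0$, depending only on $\rho$, $r$ and $|Q|_r$, such that the following holds when $\epsilon/\Lambda\le\alpha_1$.*

*(i) On the ball of radius $\rho$, a substitution $u=A+\psi(t,A)$ with $\|\psi\|+\|D\psi\|\le C\epsilon/\Lambda$ takes solutions of (5), with $R=0$, to solutions of (1). Each term $\beta_p$ is $(p+1)\Lambda$-resonant.*

*(ii) Suppose that $\|e^{-t\Gamma}\|\le1$. Let $P$ be a projection of norm one that commutes with $U_g$ and satisfies $\|(1-P)e^{-t\Gamma}\|\le e^{-at}$. If $u$ solves (1) with $\|u\|\le\rho/8$ on $[0,T]$, then the closed equation*

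$$\dot B=LB+\epsilon P\beta(t,B),\qquad B\in PX,\tag{15}$$

*has a solution satisfying*

$$\|u-B-\psi(t,B)\|\le2\rho\,2^{-a/\Lambda}e^{C\epsilon t}\tag{16}$$

*for $t_1=\Lambda^{-1}\ln2\le t\le T$, as long as the right side is less than $\rho/2$.*

*Proof.* Take $\chi$ as above, with $\theta=1/2$. Given a series $Z$, define

$$\beta_p=\chi_{(p+1)\Lambda}*Z_p,\qquad h_p=\chi_{(p+1)\Lambda}^\sharp*Z_p.$$

Then $\mathcal Dh=Z-\beta$ by (7). Since $\|\chi_a^\sharp\|_1=\|K\|_1/a$, we have

$$|\beta|_\rho\le\|\chi\|_1|Z|_\rho,\qquad\sum_p(p+1)\|h_p\|\rho^p\le\|K\|_1|Z|_\rho/\Lambda.$$

By (8), the substitution $\psi=\epsilon h$ leaves exactly the perturbation $\beta$ if

$$Z=Q(t,u+\epsilon h)-\epsilon Dh\,\beta.$$

We use the majorant inequalities

$$|Q\circ F|_\rho\le\sum\|Q_p\|\,|F|_\rho^p,\qquad|Dh\,\beta|_\rho\le|\beta|_\rho\sum p\|h_p\|\rho^{p-1},$$

and their versions for differences. On the ball $|Z|_\rho\le|Q|_r+1$, they show that the right side of the equation for $Z$ equals $Q+O(\epsilon/\Lambda)$ and has Lipschitz constant $O(\epsilon/\Lambda)$. The contraction principle proves (i).

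For (ii), choose $A(0)$ with $u(0)=A(0)+\psi(0,A(0))$, and solve the RG equation. By uniqueness $u=A+\psi(t,A)$, so $\|A\|\le\rho/4$ on $[0,T]$ if $\alpha_1$ is small.

Apply (14) to each $\beta_p$. For $0\le s\le t_1$ and $\|y\|\le\rho/2$, the sum $\beta^s=\sum\beta_p^s$ obeys

$$\|\beta^s(t,y)\|\le\sum_p2^{p+1}\|\beta_p\|(\rho/2)^p=2|\beta|_\rho.$$

Given $t_0\in[0,T-t_1]$, solve

$$\dot y=iHy+\epsilon\beta^{\,t-t_0}(t,y),\qquad y(t_0)=A(t_0).$$

For $t_0\le t\le t_0+t_1$ we have $\|y\|\le\rho/4+2|\beta|_\rho\,\epsilon t_1<\rho/3$. By (14) and Duhamel's formula, $e^{-(t-t_0)\Gamma}y(t)$ solves the RG equation, so it equals $A(t)$. Hence

$$\|(1-P)A(t)\|\le\rho\,e^{-at_1}=\rho\,2^{-a/\Lambda}\qquad(t_1\le t\le T).$$

Now solve (15) with $B(t_1)=PA(t_1)$. The difference $B-PA$ is driven by $\epsilon P[\beta(t,B)-\beta(t,A)]$, and $\beta$ is Lipschitz on the ball of radius $\rho/2$. Gronwall's inequality gives $\|B-A\|\le\rho\,2^{-a/\Lambda}e^{C\epsilon t}$ while this bound is below $\rho/4$. Since $\|D\psi\|\le1$ for small $\alpha_1$, (16) follows. ∎

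The Swift-Hohenberg equation on $\mathbb R^d$, with its amplitude scaled by $\sqrt\epsilon$, illustrates both theorems:

$$\partial_tu=-(1+\nabla^2)^2u+\epsilon(u-u^3).$$

Take $X=\mathcal M$ and $m(\varrho)=\varrho+\varrho^3$. On the ball of radius $\rho$, Theorem 1 gives

$$\|R\|\le C(1+\rho^{-2})^{-(1-\theta)\Lambda/2\epsilon}.$$

In Theorem 2, take $\Lambda=\epsilon/\alpha_1$, and let $P$ restrict to the annulus $(1-|k|^2)^2\le a$. After an initial layer of length $O(1/\epsilon)$, every solution that stays bounded in $\mathcal M$ follows a closed equation on this annulus. The error is $e^{-ca/\epsilon}$, up to times of order $a/\epsilon^2$. Comparable accuracy is known for approximate inertial manifolds with discrete spectrum [15]. Here the spectrum is continuous, and the reduced equation is a plain truncation of an exact RG equation.

For $d=1$ and wave numbers within $O(\sqrt\epsilon)$ of $\pm1$, the terms $A$ and $|A|^2A$ have mismatch $O(\epsilon)$, while the third harmonic has mismatch close to 64. For $\epsilon\ll\Lambda\ll1$, the leading part of $\beta$ is therefore the Ginzburg-Landau nonlinearity $A-3|A|^2A$ of [1]. The higher terms are in general nonlocal.

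Finally, a problem with a switchback shows that the exponent in (6) cannot be improved. Fix any complex $\lambda$ with $|\lambda|=1$, and consider on $\mathbb C^2$, with the maximum norm,

$$\dot x=\epsilon\lambda x,\qquad\dot y=\lambda y+\epsilon f(x),\qquad f(x)=\sum_{j\ge1}\frac{x^j}{2j^2}.\tag{17}$$

Here $L=\mathrm{diag}(0,\lambda)$, and we may take $b=Q$, $r=1$ and $m(\varrho)=\varrho$. Thus $\tau=\ln(1/\rho)$. When $\epsilon=1/N$, the orbits contain the logarithmic term $x^N\ln x$.

**Theorem 3.** *Let $\epsilon=1/N$ and $\Lambda<1$. Suppose that autonomous fields $\psi,\beta,R$ on the ball of radius $\rho<1$ take solutions of (5) to solutions of (17). If $\beta$ is $\Lambda$-resonant and $\|\psi\|\le\sigma<\rho/2$, then*

$$\|R\|\ge\frac{(\rho-2\sigma)^{N+1}}{12N^2}.$$

*Proof.* Every term of $\beta_2(a,0)$ has mismatch $-\lambda$, so $\beta_2(a,0)=0$. Let $(x(a),y(a))$ be the image of $(a,0)$ under the substitution, and put $(r_1,r_2)=-(1+D\psi)R$ at $(a,0)$. The conjugacy gives

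$$\beta_1x'=\lambda x+r_1,\qquad\beta_1y'=N\lambda y+f(x)+r_2.$$

Eliminating $\beta_1$, we find

$$\lambda\,(yx^{-N})'=x^{-N-1}\big[(f(x)+r_2)x'-r_1y'\big].$$

Integrate around the circle $|a|=\rho-\sigma$. There $x$ winds once about the origin, with $\rho-2\sigma\le|x|\le\rho$. Cauchy's estimate gives $\|D\psi\|\le1$, so $|x'|\le2$, $|y'|\le1$ and $|r_j|\le2\|R\|$. The left side integrates to zero, and the term in $f$ gives $\pi i/N^2$. The remaining terms contribute at most $12\pi\|R\|(\rho-2\sigma)^{-N-1}$ in modulus. ∎

For any substitution that tends to the identity, it follows that $\|R\|\ge\exp[-(1+o(1))\tau/\epsilon]$ along $\epsilon=1/N$. Since $\Lambda$ may be arbitrarily close to one, the factor $1-\theta$ in (6) cannot be replaced by any number greater than one. This holds for oscillatory modes, for damped modes, and for every intermediate direction of $\lambda$.

In summary, no gap or arithmetic condition is needed for an RG equation to exist. Its optimal remainder is governed by the product of the cutoff and the complex lifetime of the first order flow, and it becomes exact when the cutoff grows with the degree. Our proofs require an analytic perturbation that is bounded on the chosen domain, so nonlinearities that lose derivatives are not covered.
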